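\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{\bf Theorem}
\newtheorem{Proposition}[Theorem]{\bf Proposition}
\newtheorem{Lemma}[Theorem]{\bf Lemma}
\newtheorem{Corollary}[Theorem]{\bf Corollary}

\def\k{{\bf k}}
\def\e{{\epsilon}}
\newcommand{\Ver}{{\rm Ver}_p}
\newcommand{\Vect}{{\rm Vec}}
\newcommand{\sVec}{{\rm sVec}}
\newcommand{\End}{{\rm End}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\title[A Glauberman correspondence for Hopf algebras]
{Kuperberg's invariant and a Glauberman correspondence for Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a $p$-group acting on a semisimple and cosemisimple Hopf algebra $H$ in
characteristic $p$, we attach a `fixed-point Hopf algebra'. It has the same
Kuperberg invariants as $H$, its dimension divides that of $H$, and its simple
modules correspond to the invariant simple modules of $H$. For group algebras
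this is Glauberman's correspondence. The proof uses a theorem, established in
the last section, that semisimple and cosemisimple Hopf algebras in the
Verlinde category are Hopf superalgebras.
\end{abstract}

\maketitle

\section{Introduction}

We fix an algebraically closed field $\k$ of characteristic $p>0$. Until \S5,
$H=(H,\mu,\eta,\Delta,\e,S)$ is a finite-dimensional semisimple and
cosemisimple Hopf algebra over $\k$, and $P$ is a finite $p$-group acting on it
by Hopf algebra automorphisms. We write $\Delta(a)=a_1\otimes a_2$. Since $p$
does not divide $\dim H$ (see \cite{EtnGlk}), the action is a coprime one.

Kuperberg \cite{Kpr} associated to $H$ an invariant $Z_H(M)\in\k$ of closed,
connected, oriented 3-manifolds. Kodiyalam and Sunder \cite{KdySnd} showed, in
every characteristic, that it can be computed in the planar algebra of $H$. It
is one of the `picture invariants' of \cite{DttKdySnd}, which together
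determine a complex semisimple Hopf algebra. In characteristic $p$ these
invariants lose information. For a group algebra, $Z_{\k G}(M)$ is the number
of homomorphisms $\pi_1(M)\to G$, read modulo $p$. If $P$ acts on $G$, a count
of orbits shows that $G$ may be replaced by the subgroup $C_G(P)$ of fixed
points. These two groups are also related by a theorem of Glauberman
\cite{Glb}: the $P$-invariant irreducible characters of $G$ are in canonical
bijection with the irreducible characters of $C_G(P)$.

For a general $H$, it is not clear what should take the place of $C_G(P)$. The
fixed elements of $H$ need not form a coalgebra, and the largest Hopf
subalgebra consisting of fixed elements is too small. For example, let $p=2$,
let $G$ be the Heisenberg group of order 27, and let an involution act on $G$
so as to invert $G/Z(G)$. The function algebra $\k^G$ then has three invariant
simple modules, while its largest pointwise fixed Hopf subalgebra is $\k$.

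Our main result, Theorem \ref{main}, is that a substitute always exists. It is
a semisimple and cosemisimple Hopf algebra $H(P)$ with the same picture
invariants as $H$. Glauberman's correspondence holds for it, and so does
Lagrange's theorem, even though it is not constructed as a Hopf subalgebra or
quotient of $H$. As a consequence, every $H$ reduces to a well-defined Hopf
algebra that has the same 3-manifold invariants and no automorphism of
order $p$.

The construction is modelled on the Brauer quotient of modular representation
theory \cite{Bro}, and on Alperin's description \cite{Alp} of Glauberman's
correspondence through the Brauer homomorphism. That quotient respects tensor
products of permutation modules. A group algebra is visibly such a module, but
$H$ comes with no distinguished basis, and this is the difficulty to be
overcome. We do so by passing $H$ through a semisimplification functor
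\cite{EtnOst}, as Kannan \cite{Knn} did with Lie algebras. We also rely on the
rigidity and lifting theorems of \c{S}tefan \cite{Stf} and of Etingof and
Gelaki \cite{EtnGlk}.

Two limitations should be stated. Cosemisimplicity is used throughout, so we do
not reach Kaplansky's fifth conjecture, which would put Kuperberg's original
construction at the disposal of every semisimple Hopf algebra. And in
characteristic zero our results apply only to Hopf algebras with good reduction
at $p$.

In \S2 we collect what is needed about Kuperberg's invariant and about
semisimplification. The construction and the main theorem occupy the short \S3.
The theorem is proved in \S4, where most of the work goes into showing that the
construction is independent of the choices made. Finally \S5, which does not
depend on \S3 or \S4, determines which objects of the Verlinde category can
carry a semisimple and cosemisimple Hopf algebra structure.

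\section{Kuperberg's invariant and semisimplification}

Let $h\in H$ and $\phi\in H^*$ be the integrals with
$\e(h)=\phi(1)=(\dim H)1_\k$. Given a Heegaard diagram of genus $g$ for $M$,
place a copy of $h$ on each lower circle and a copy of $\phi$ on each upper
circle. Comultiply each copy so that it has one tensor factor for every
crossing on its circle. Pair the two factors at each crossing, inserting $S$ if
the crossing is negative. The resulting scalar, multiplied by $(\dim H)^{-g}$,
is $Z_H(M)$; see \cite{Kpr} or \cite[\S2]{KdySnd}.

More generally, by a {\em picture invariant} we mean a scalar obtained by
completely contracting a tensor product of copies of
$\mu,\eta,\Delta,\e,S,h$ and $\phi$. Such a contraction makes sense in any
rigid symmetric $\k$-linear category in which $\End({\bf 1})=\k$. Its value is
preserved by every $\k$-linear symmetric monoidal functor between such
categories.

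We will use the following known facts.
\begin{enumerate}
\item[(F1)] $S^2=id$, the dimension of $H$ is prime to $p$, and the group of
Hopf algebra automorphisms of $H$ is finite \cite{EtnGlk}. The dimension of
every simple $H$-module is prime to $p$ \cite{Lrs}.
\item[(F2)] Let $H'$ be a Hopf algebra over $\k[[\pi]]$, free of finite rank,
with $H'/\pi H'=H$. Then $H'\cong H\otimes\k[[\pi]]$, by an isomorphism that is
the identity modulo $\pi$. This follows from the vanishing of the bialgebra
cohomology of $H$; see \cite{Stf} and \cite[Theorem 1.2]{EtnGlk}.
\item[(F3)] $H$ has a lifting $\widetilde H$ to a Hopf algebra that is free over
the ring $W$ of Witt vectors of $\k$, and each automorphism of $H$ lifts
uniquely to $\widetilde H$. The extension $\widehat H$ of $\widetilde H$ to an
algebraic closure of the fraction field of $W$ is semisimple
\cite[\S2]{EtnGlk}.
\end{enumerate}

Next, let $\langle\sigma\rangle$ be a group of order $p$. Its indecomposable
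modules over $\k$ are the Jordan blocks $J_1,\dots,J_p$. A morphism $f$ of
finite-dimensional modules is negligible if $\Tr(fg)=0$ for every morphism $g$
in the opposite direction. The quotient by the negligible morphisms is a
semisimple rigid symmetric category, the Verlinde category $\Ver$, and the
quotient functor $\Phi$ is symmetric monoidal; see \cite{Ost,EtnOst}. We have
$\Phi(J_p)=0$, and the simple objects of $\Ver$ are the $L_i=\Phi(J_i)$ for
$1\le i\le p-1$. The sums of copies of $L_1$ form the category $\Vect$ of
vector spaces. For odd $p$, the sums of copies of $L_1$ and $L_{p-1}$ form the
category $\sVec$ of super vector spaces.

Thus $\Phi(X)$ lies in $\Vect$ exactly when $X$ is a sum of copies of $J_1$ and
$J_p$, that is, when $\sigma$ permutes a basis of $X$. For such a permutation
module, $\Phi(X)$ is naturally identified with
\begin{equation}\label{tate}
X(\sigma)=X^\sigma/(1+\sigma+\cdots+\sigma^{p-1})X .
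\end{equation}
In particular, $X\mapsto X(\sigma)$ is a symmetric monoidal functor on
permutation modules.

\section{A fixed-point construction}

The starting point is the following proposition.

\begin{Proposition}\label{perm}
Let $\sigma$ be a Hopf algebra automorphism of $H$ with $\sigma^p=id$. Then
$\sigma$ permutes a basis of $H$, and $H(\sigma)$ is a semisimple and
cosemisimple Hopf algebra with the same picture invariants as $H$.
\end{Proposition}

\begin{proof}
The structure maps of $H$ commute with $\sigma$, and the integrals are fixed by
it because they are unique. So $\Phi(H)$ is a semisimple and cosemisimple Hopf
algebra in $\Ver$, in the sense of \S5. Its antipode is an involution by (F1).
By Theorem \ref{ver}, $\Phi(H)$ lies in $\Vect$. Therefore $H$ is a permutation
module and $\Phi(H)=H(\sigma)$. The last assertion holds because $\Phi$ is
symmetric monoidal.
\end{proof}

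Now choose a series
\begin{equation}\label{series}
1=P_0\subset P_1\subset\cdots\subset P_m=P
\end{equation}
of normal subgroups of $P$ with $|P_i|=p^i$. Then $P_i/P_{i-1}$ is central in
$P/P_{i-1}$; let $\sigma_i$ be a generator of it. Put $H_0=H$. Given the Hopf
algebra $H_{i-1}$ with its action of $P/P_{i-1}$, put
$H_i=H_{i-1}(\sigma_i)$. This is semisimple and cosemisimple by Proposition
\ref{perm}. It does not depend on the choice of the generator, and it inherits
an action of $P/P_i$. We define
\[
H(P)=H_m .
\]
By (\ref{tate}), each $P$-invariant element of $H$ has an image in $H(P)$. This
applies in particular to the primitive central idempotent $e_V$ of a simple
$H$-module $V$ whose isomorphism class is $P$-invariant.

\begin{Theorem}\label{main}
The Hopf algebra $H(P)$ is semisimple and cosemisimple, and the following hold.
\begin{enumerate}
\item[(a)] $H$ and $H(P)$ have the same picture invariants. In particular,
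$Z_H(M)=Z_{H(P)}(M)$ for every $M$.
\item[(b)] If $V$ is a $P$-invariant simple $H$-module, then the image of $e_V$
is the primitive central idempotent of a simple $H(P)$-module $V(P)$. The map
$V\mapsto V(P)$ is a bijection between the isomorphism classes of
$P$-invariant simple $H$-modules and those of all simple $H(P)$-modules.
Moreover,
\[
\dim V(P)\le\dim V,\qquad \dim V(P)\equiv\pm\dim V\pmod p .
\]
\item[(c)] The ratio $\dim H/\dim H(P)$ is an integer congruent to $1$ modulo
$p$. It equals $1$ only if $P$ acts trivially.
\item[(d)] Up to isomorphism, $H(P)$ and the bijection in {\rm (b)} are
independent of the series {\rm (\ref{series})}.
\item[(e)] We have $H^*(P)\cong H(P)^*$ and $D(H)(P)\cong D(H(P))$, where $D$
denotes the Drinfeld double. If $Q$ is normal in $P$, then $P/Q$ acts on $H(Q)$
in such a way that $H(P)\cong H(Q)(P/Q)$.
\item[(f)] If $H=\k G$, then $H(P)=\k C_G(P)$ and {\rm (b)} is Glauberman's
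correspondence.
\end{enumerate}
\end{Theorem}

Applying (b) to $H^*$, we see from (e) that the same Hopf algebra $H(P)$ also
accounts for the invariant simple comodules of $H$.

\section{Concordance with Glauberman's correspondence}

Part (a) follows by repeated use of Proposition \ref{perm}. The first two
isomorphisms in (e) hold because a symmetric monoidal functor commutes with the
formation of duals and doubles. For the third, choose (\ref{series}) to pass
through $Q$. We take up the remaining parts in turn.

\subsection*{Simple modules}
Consider first a single automorphism $\sigma$ with $\sigma^p=id$. It permutes
the blocks of $H=\bigoplus_V\End(V)$. An orbit of $p$ blocks is a free
$\langle\sigma\rangle$-module, and so contributes nothing to $H(\sigma)$.

Suppose that the block $\End(V)$ is invariant. Then $\sigma$ acts on it as
conjugation by some $u\in GL(V)$, which can be rescaled to satisfy $u^p=1$.
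This makes $V$ a $\langle\sigma\rangle$-module, and
\[
\Phi(\End(V))=\Phi(V)\otimes\Phi(V)^*
\]
as algebras. The object $\Phi(V)$ is non-zero, since $\dim V$ is prime to $p$.
By Proposition \ref{perm}, the left side is a sum of copies of ${\bf 1}$. So if
$L$ and $L'$ are simple summands of $\Phi(V)$, then $L'\otimes L^*$ is a
non-zero sum of copies of ${\bf 1}$. Schur's lemma gives $L'\cong L$ and
$L\otimes L^*\cong{\bf 1}$. Hence $\Phi(V)=L^{\oplus r}$ for some $r\geq1$,
where $L$ is invertible and of dimension $\pm1$. It follows that
$\End(V)(\sigma)$ is the algebra of $r\times r$ matrices, with $r\le\dim V$ and
$r\equiv\pm\dim V\pmod p$. Its identity element is the image of $e_V$.

We have thus matched the $\sigma$-invariant simple $H$-modules with the simple
$H(\sigma)$-modules. The matching is equivariant for all automorphisms that
commute with $\sigma$. Part (b) follows by induction along (\ref{series}).

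If $H=\k G$, then $\sigma$ permutes the basis $G$. In this case
$H(\sigma)=\k C_G(\sigma)$, and the map $H^\sigma\to H(\sigma)$ deletes the
group elements outside $C_G(\sigma)$. So $H(P)=\k C_G(P)$, and the image of
$e_V$ is its image under the Brauer homomorphism. This is Alperin's description
\cite{Alp} of Glauberman's correspondence, and (f) is proved.

\subsection*{Dimensions}
It is enough to prove (c) for a single automorphism $\sigma$. Write
$H=J_1^{\oplus n}\oplus J_p^{\oplus n'}$, so that $n=\dim H(\sigma)\geq1$. Then
$n\equiv\dim H\not\equiv0\pmod p$, and $n=\dim H$ only if $\sigma=id$. It
remains to show that $n$ divides $\dim H$.

Lift $\sigma$ to $\widetilde H$ by (F3). We claim that
\begin{equation}\label{trace}
\Tr(\sigma|_{\widetilde H})=n\qquad\mbox{in } W.
\end{equation}
The inclusion of $J_p^{\oplus n'}$ in $H$ lifts to a map from a free
$W\langle\sigma\rangle$-module to $\widetilde H$. This map splits over $W$, and
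hence over $W\langle\sigma\rangle$, since free modules are relatively
injective. So $\widetilde H$ is the sum of a free module, on which $\sigma$ has
trace zero, and a lattice $U$ of rank $n$ on which $\sigma\equiv1\pmod p$. If
$p$ is odd, the kernel of $GL_n(W)\to GL_n(\k)$ is torsion-free. Thus
$\sigma=1$ on $U$, and (\ref{trace}) follows.

Let $p=2$. For a $W\langle\sigma\rangle$-lattice $\widetilde X$ with reduction
$X$, define an endomorphism $\partial$ of $X(\sigma)$ as follows. Given
$v\in X^\sigma$, choose a lift $\tilde v$ and set
\[
\partial[v]=\big[(\sigma\tilde v-\tilde v)/2\big].
\]
The element in brackets is negated by $\sigma$, so its reduction is invariant.
A different lift changes that reduction by an element of $(1+\sigma)X$, and an
element $v\in(1+\sigma)X$ has an invariant lift. So $\partial$ is well defined.
It is natural in $\widetilde X$, and on a tensor product it acts as
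$\partial\otimes1+1\otimes\partial$. On $H(\sigma)$ it is therefore both a
derivation and a coderivation, and it vanishes by Lemma \ref{der}. This says
that $\sigma\equiv1\pmod4$ on $U$. The kernel of $GL_n(W)\to GL_n(W/4W)$ is
torsion-free, so (\ref{trace}) holds in this case too.

We finish with the argument that underlies the class equation of Kac and Zhu
\cite{Zhu}. Let $B=\widehat H\rtimes\langle\sigma\rangle$. This is a semisimple
Hopf algebra of dimension $p\dim H$ in characteristic zero, in which $\sigma$
is grouplike. Compute the trace of conjugation by $\sigma$ on $B$, first from
the block decomposition and then from (\ref{trace}). This gives
\[
\sum_\chi\chi(\sigma)\chi(\sigma^{-1})=pn ,
\]
where $\chi$ runs over the irreducible characters of $B$. Put
\[
f=\frac1{pn}\sum_\chi\chi(\sigma^{-1})\chi\ \in B^* .
\]
Frobenius reciprocity gives $\chi f=\chi(\sigma)f$ for each $\chi$, and so
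$f^2=f$. The regular character of $B^*$ is $\dim B$ times evaluation at the
idempotent integral of $B$; see \cite{LrsRdf}. That integral is annihilated by
every non-trivial $\chi$. Hence
\[
\dim(fB^*)=\frac{\dim B}{pn}=\frac{\dim H}{n}.
\]
The left side is an integer, and (c) is proved.

\subsection*{Independence of the series}
The essential case is that of two commuting automorphisms. Although each of
them permutes a basis of $H$, we have not produced a basis permuted by both.
We will instead join the two iterated constructions by a family of Hopf
algebras, and then use rigidity.

\begin{Proposition}\label{swap}
Let $T=\langle\sigma\rangle\times\langle\tau\rangle$ be a central subgroup of
$P$ of order $p^2$, with $\sigma$ and $\tau$ of order $p$. There is a
$P$-equivariant isomorphism of Hopf algebras
\[
H(\sigma)(\tau)\cong H(\tau)(\sigma)
\]
that matches the two images of every $P$-invariant central idempotent of $H$.
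\end{Proposition}

\begin{proof}
Put $\overline H=H(\sigma)(\tau)$. Let $a$ and $x$ generate the cohomology of
$\langle\sigma\rangle$ with coefficients in $\k$ in degrees 1 and 2, and let
$b$ and $y$ do the same for $\langle\tau\rangle$. Then $H^*(T,\k)$ is free over
$\k[x,y]$ with basis $1,a,b,ab$. We have $a^2=b^2=0$ if $p$ is odd, and we may
take $a^2=x$, $b^2=y$ if $p=2$.

\smallskip
{\em Step 1: a spectral sequence degenerates.}
For a finite-dimensional $\k T$-module $X$, consider the Hochschild--Serre
spectral sequence
\[
E_2^{ij}(X)=H^i\big(\langle\tau\rangle,H^j(\langle\sigma\rangle,X)\big)
\ \Longrightarrow\ H^{i+j}(T,X).
\]
It is natural in $X$, and its differentials obey the Leibniz rule for the cup
products $E_r(X)\otimes E_r(X')\to E_r(X\otimes X')$; see \cite[Chapter 7]{Evn}.
For $X=\k$ all the differentials vanish. In general $E_2(X)$ is finitely
generated over $\k[x,y]$, so $E_r(X)=E_\infty(X)$ for large $r$.

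Invert $xy$, and denote the localised pages by $\widehat E_r(X)$. For a cyclic
group, inverting the generator of degree 2 turns cohomology into Tate
cohomology. Hence
\[
\widehat E_2^{ij}(X)=
\widehat H^i\big(\langle\tau\rangle,\widehat H^j(\langle\sigma\rangle,X)\big)
\qquad(i,j\in\mathbb Z).
\]
The ring $R=\widehat E_2(\k)$ is one-dimensional in each bidegree. If $X$ is a
permutation module for $\langle\sigma\rangle$, cup product identifies
$\widehat H^*(\langle\sigma\rangle,X)$ with
$X(\sigma)\otimes\widehat H^*(\langle\sigma\rangle,\k)$. Applying Proposition
\ref{perm} to $H$ and then to $H(\sigma)$, we obtain
\begin{equation}\label{etwo}
\widehat E_2(H^{\otimes n})=\overline H^{\otimes n}\otimes R\qquad(n\ge0).
\end{equation}
These identifications respect cup products, and under them the structure maps
of $H$ induce those of $\overline H$.

Suppose that the localised differentials $d_2,\dots,d_{r-1}$ vanish for $X=H$.
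By (\ref{etwo}) and the Leibniz rule, they vanish for every $H^{\otimes n}$.
Let $\rho$ span $R^{r,1-r}$. On $\widehat E_r^{00}(H)=\overline H$, the next
differential has the form $d_r(v)=\partial(v)\otimes\rho$ for some
$\partial\in\End(\overline H)$. On $\widehat E_r^{00}(H\otimes H)$ it is then
given by $\partial\otimes1+1\otimes\partial$. Naturality with respect to $\mu$
and $\Delta$ says that $\partial$ is a derivation and a coderivation of
$\overline H$. By Lemma \ref{der}, $\partial=0$, and so $d_r=0$. Therefore
\begin{equation}\label{einf}
\widehat E_\infty(H^{\otimes n})=\overline H^{\otimes n}\otimes R .
\end{equation}

\smallskip
{\em Step 2: a formal deformation of $\overline H$.}
Let $A(X)$ be the part of degree zero of $H^*(T,X)[1/xy]$. Put $s=y/x$ and
$w=ab/x$. Then
\[
A(\k)=\k[s^{\pm1}]\oplus\k[s^{\pm1}]w ,
\]
with $w^2=0$ for odd $p$ and $w^2=s$ for $p=2$. The filtration coming from the
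spectral sequence induces an exhaustive decreasing filtration $F^iA(X)$,
$i\in\mathbb Z$, whose successive quotients are the
$\widehat E_\infty^{i,-i}(X)$. Multiplication by $w$ raises the filtration by
one, and multiplication by $s$ maps $F^i$ bijectively onto $F^{i+2}$.

The module $F^0A(X)$ is finitely generated over $\k[s]$. Indeed, choose
finitely many homogeneous classes $u_\alpha\in H^*(T,X)$ whose leading terms
generate $E_\infty(X)$ over $\k[x,y]$. The filtration of $H^*(T,X)$ is finite in
each degree, so each of its steps is spanned by the products
$x^ly^{l'}u_\alpha$ whose filtration degrees add up to at least the index of
that step. After localisation, $F^0A(X)$ is therefore generated over $\k[s]$ by
one Laurent monomial multiple of each $u_\alpha$ of even degree.

Let $C$ be the local ring $\k[[s]]\oplus\k[[s]]w$, and put
\[
A_n=F^0A(H^{\otimes n})\otimes_{\k[s]}\k[[s]] .
\]
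This is finitely generated and without $s$-torsion, hence free over $\k[[s]]$.
By (\ref{einf}), $F^0/F^1=\overline H^{\otimes n}$, and $w$ maps it bijectively
onto $F^1/F^2$. So $A_n/sA_n=F^0/F^2$ is free over $C/sC=\k[w]/(w^2)$. By
Nakayama's lemma and a comparison of ranks over $\k[[s]]$, $A_n$ is a free
$C$-module with closed fibre $\overline H^{\otimes n}$.

The cup product $A_1^{\otimes_Cn}\to A_n$ is an isomorphism on closed fibres,
and hence is an isomorphism. Cup products of classes of degree zero are
associative and compatible with the flip. So the structure maps of $H$ make
$A_1$ a Hopf algebra over $C$, with closed fibre $\overline H$.

The quotient of $C$ by its nilradical is $\k[[\pi]]$, where $\pi=s$ for odd $p$
and $\pi=w$ for $p=2$. By (F2), there is an isomorphism of Hopf algebras
\begin{equation}\label{const}
A_1\otimes_C\k[[\pi]]\cong\overline H\otimes\k[[\pi]]
\end{equation}
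that is the identity modulo $\pi$.

Since $T$ is central, each $g\in P$ is an automorphism of the $T$-module $H$,
and so acts on the left side of (\ref{const}). Let $\bar g$ be its action on
$\overline H$. If $g\circ(\bar g\otimes1)^{-1}$ were different from the
identity, the first non-zero coefficient of its difference from the identity
would be a derivation and a coderivation of $\overline H$. Lemma \ref{der}
excludes this, so (\ref{const}) is $P$-equivariant. Further, a $P$-invariant
central idempotent $e$ of $H$ is an element of $H^0(T,H)$. It therefore gives a
central idempotent of $\overline H\otimes\k[[\pi]]$ that lifts the image
$\bar e$ of $e$ in $\overline H$. The only such idempotent is $\bar e\otimes1$.

\smallskip
{\em Step 3: the generic fibre.}
Let $K=\k(\pi)$ be the field of fractions of $A(\k)$ modulo its nilradical, and
put $H_K=A(H)\otimes_{A(\k)}K$. As $A(X)=F^0A(X)[1/s]$, we have
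\[
A(H^{\otimes n})\otimes_{A(\k)}\k((\pi))=A_n\otimes_C\k((\pi)).
\]
So the cup products $H_K^{\otimes n}\to A(H^{\otimes n})\otimes_{A(\k)}K$ become
isomorphisms over $\k((\pi))$, and are therefore isomorphisms. Thus $H_K$ is a
Hopf algebra over $K$. It carries an action of $P$, and a central idempotent
for each $e$ as above. By (\ref{const}), these data become isomorphic, over an
extension of $K$, to the corresponding data for $H(\sigma)(\tau)$.

Now the definitions of $A(X)$, $K$ and $H_K$ are symmetric in $\sigma$ and
$\tau$; only the filtration was not. So the same conclusion holds for
$H(\tau)(\sigma)$. Embedding the two extensions of $K$ in a common field, we
find that the required isomorphism exists over some extension of $\k$. Its
existence amounts to the solvability of a finite system of polynomial equations
with coefficients in $\k$. By the Nullstellensatz, it exists over $\k$.
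\end{proof}

We can now prove (d), by induction on $|P|$. Take two series, with first terms
$P_1$ and $P_1'$. If $P_1=P_1'$, apply the induction hypothesis to the action
of $P/P_1$ on $H(P_1)$. Otherwise $T=P_1\times P_1'$ is central of order $p^2$.
Choose one series of normal subgroups from $T$ up to $P$, and precede it by
$P_1$ or by $P_1'$. By the case just treated, these two new series give the
same results as the respective original ones. By Proposition \ref{swap}, they
give the same result as each other. This completes the proof of Theorem
\ref{main}.

\medskip
We record two consequences. The first is a Hopf algebra counterpart of the
reduced form of a graph, which Faben and Jerrum \cite{FbnJrr} introduced to
count graph homomorphisms modulo $p$.

\begin{Corollary}\label{core}
Starting from $H$, choose any automorphism $\sigma$ of order $p$, pass to
$H(\sigma)$, and repeat for as long as possible. The process ends at a Hopf
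algebra $H^\circ$ that is independent, up to isomorphism, of all the choices.
It is semisimple and cosemisimple, its automorphism group has order prime to
$p$, its dimension divides $\dim H$, and $Z_{H^\circ}=Z_H$.\end{Corollary}

\begin{proof}
Each step lowers the dimension, so only uniqueness needs proof. We use
induction on $\dim H$. Let $\sigma$ and $\sigma'$ be two choices for the first
step. Conjugate choices give isomorphic Hopf algebras, so we may assume that
both lie in one Sylow $p$-subgroup of the automorphism group. Let $\tau$ be a
central element of order $p$ of that subgroup. It suffices to compare $\sigma$
with $\tau$. If they generate the same group, then $H(\sigma)=H(\tau)$. If not,
Proposition \ref{swap} shows that $H(\sigma)$ and $H(\tau)$ each lead, in at
most one step, to the same Hopf algebra. The induction hypothesis finishes the
proof.
\end{proof}

For the second, say that a semisimple Hopf algebra in characteristic zero has
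good reduction at $p$ if it is of the form $\widehat H$, as in (F3).

\begin{Corollary}
Let a $p$-group $P$ act on a semisimple Hopf algebra $B$ in characteristic zero
that has good reduction at $p$. There is a semisimple Hopf algebra $B(P)$ whose
dimension divides $\dim B$, and whose simple modules correspond to the
$P$-invariant simple $B$-modules, with dimensions congruent up to sign modulo
$p$. For every $M$,
\[
Z_B(M)\equiv Z_{B(P)}(M)\pmod{pW}.
\]
\end{Corollary}

\begin{proof}
Write $B=\widehat H$. By \cite[Theorem 3.3]{Etn}, every automorphism of $B$ is
the lifting of an automorphism of $H$. Put $B(P)=\widehat{H(P)}$. Lifting
preserves the sizes of the matrix blocks, and $Z_{\widehat H}(M)$ is an element
of $W$ that reduces to $Z_H(M)$. Now apply Theorem \ref{main}.
\end{proof}

\section{On Hopf algebras in the Verlinde category}

In this section, $H$ is a Hopf algebra in $\Ver$; ordinary finite-dimensional
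Hopf algebras are included. We call $H$ {\em semisimple} if there is a morphism
$\Lambda:{\bf 1}\to H$ with
\[
a\Lambda=\e(a)\Lambda=\Lambda a,\qquad\e(\Lambda)=1,
\]
and {\em cosemisimple} if there is a morphism $\lambda:H\to{\bf 1}$ with
\[
a_1\lambda(a_2)=\lambda(a)1=\lambda(a_1)a_2,\qquad\lambda(1)=1 .
\]
In $\Vect$ these are the usual notions, by Maschke's theorem. Here and below, a
multilinear formula in `elements' stands for an equality of morphisms, with the
symmetry of $\Ver$ used to reorder the variables. When both conditions hold, we
have $\lambda(\Lambda)\ne0$, by the non-degeneracy of integrals in rigid
braided categories \cite{BspKrlLybTrv}.

Our aim is the following theorem.

\begin{Theorem}\label{ver}
Let $H$ be a semisimple and cosemisimple Hopf algebra in $\Ver$. If $p$ is odd,
then $H$ lies in $\sVec$ and $S^2$ is its parity operator. For every $p$, if
$S^2=id$ then $H$ lies in $\Vect$.
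\end{Theorem}

We begin with a lemma. For ordinary Hopf algebras it is the infinitesimal form
of the finiteness of the automorphism group \cite{Rdf,EtnGlk}; we give a proof
that remains valid in $\Ver$.

\begin{Lemma}\label{der}
Let $H$ be semisimple and cosemisimple, and let $L$ be any object. Suppose that
a morphism $L\otimes H\to H$, written $l\otimes a\mapsto\partial_l(a)$,
satisfies
\[
\partial_l(ab)=\partial_l(a)b+a\,\partial_l(b),\qquad
\Delta(\partial_l(a))=\partial_l(a_1)\otimes a_2+a_1\otimes\partial_l(a_2).
\]
Then it is zero.
\end{Lemma}

\begin{proof}
The two invariance properties of $\lambda$ give
\[
b_1\lambda(ab_2)=S(a_1)\lambda(a_2b),\qquad
\lambda(a_1b)a_2=\lambda(ab_1)S(b_2).
\]
Setting $b=\Lambda$, we get
\[
\Lambda_1\lambda(a\Lambda_2)=\lambda(\Lambda)S(a),\qquad
\lambda(\Lambda)a=\lambda(a\Lambda_1)S(\Lambda_2).
\]
By the second equation, the morphism $H\to H^*$ sending $a$ to
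$\lambda(a\,\cdot\,)$ is injective, and hence an isomorphism. Applying $S$ to
the second equation and comparing with the first, we conclude that
\[
\Lambda_1\otimes\Lambda_2=S^2(\Lambda_2)\otimes\Lambda_1 .
\]
Comultiply the second factor twice, and use
$S^2(b_2)S(b_1)=S(b_1S(b_2))=\e(b)1$. This gives
\begin{equation}\label{cyc}
\Lambda_1S(\Lambda_4)\otimes\Lambda_2\otimes\Lambda_3
=S^2(\Lambda_4)S(\Lambda_3)\otimes\Lambda_1\otimes\Lambda_2
=1\otimes\Lambda_1\otimes\Lambda_2 .
\end{equation}

Define a morphism $L\to H$ by $z_l=\partial_l(\Lambda_1)S(\Lambda_2)$. Since
$\Lambda$ is an integral, we have
$a\Lambda_1\otimes S(\Lambda_2)=\Lambda_1\otimes S(\Lambda_2)a$. Applying
$\partial_l$ to the first factor and multiplying, we find that
\[
\partial_l(a)=z_la-az_l .
\]
On the other hand, the coderivation property and (\ref{cyc}) give
\begin{align*}
\Delta(z_l)&=\partial_l(\Lambda_1)S(\Lambda_4)\otimes\Lambda_2S(\Lambda_3)
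+\Lambda_1S(\Lambda_4)\otimes\partial_l(\Lambda_2)S(\Lambda_3)\\
&=z_l\otimes1+1\otimes z_l .
\end{align*}
Applying $id\otimes\lambda$ yields $\lambda(z_l)1=z_l+\lambda(z_l)1$. So
$z_l=0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ver}]
If $p=2$ then $\Ver=\Vect$, and there is nothing to prove. If $p=3$ then
$\Ver=\sVec$.

Let $p\ge5$. We use a second description of $\Ver$, as the quotient of the
category of tilting modules for $SL_2$ by the negligible morphisms
\cite{Ost,EtnOst}. In it, $L_i$ is the image of the simple module with highest
weight $i-1$. The adjoint module $\mathfrak g=\mathfrak{sl}_2$ is tilting. The
action maps $\mathfrak g\otimes X\to X$ are morphisms of tilting modules, are
natural in $X$, and obey the Leibniz rule on tensor products. They descend to
morphisms
\[
\alpha_X:L_3\otimes X\to X
\]
in $\Ver$ with the same two properties. Naturality with respect to $\mu$ and
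$\Delta$ shows that $\alpha_H$ satisfies the hypotheses of Lemma \ref{der}. So
$\alpha_H=0$.

The Casimir operator of $L_i$ factors through $\alpha_{L_i}$, and it is the
scalar $(i^2-1)/2$. This is non-zero in $\k$ for $2\le i\le p-2$. None of these
$L_i$ can therefore be a summand of $H$, and $H$ lies in $\sVec$.

It remains to compute $S^2$ for a semisimple and cosemisimple Hopf superalgebra
$H$, with $p$ odd. Form its bosonisation $B=H\oplus Hu$. This is an ordinary
Hopf algebra in which $u$ is a grouplike element of order 2, and
\[
uau=(-1)^{|a|}a,\qquad\Delta_B(a)=a_1u^{|a_2|}\otimes a_2,\qquad
S_B(a)=u^{|a|}S(a)
\]
for homogeneous $a\in H$. The element $\Lambda(1+u)/2$ is an integral of $B$
with counit 1. The functional equal to $\lambda$ on $H$ and to zero on $Hu$ is
an integral of $B^*$ with value 1 at the identity. So $B$ is semisimple and
cosemisimple, and $S_B^2=id$ by \cite{EtnGlk}. Since
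\[
S_B^2(a)=u^{|a|}S^2(a)u^{|a|}=(-1)^{|a|}S^2(a),
\]
the operator $S^2$ is the parity operator. In particular, if $S^2=id$ then the
odd part of $H$ vanishes.
\end{proof}

Kuperberg's formula can be evaluated on a Hopf algebra with $S^2=id$ in any
symmetric tensor category, and one might hope that the categories special to
characteristic $p$ supply new invariants. For the following large class of
categories, semisimple and cosemisimple Hopf algebras supply none.

\begin{Corollary}
Let $\mathcal V$ be a Frobenius exact (for instance, semisimple) symmetric
tensor category of moderate growth over $\k$. Every semisimple and cosemisimple
Hopf algebra in $\mathcal V$ with $S^2=id$ has the same picture invariants as
some ordinary semisimple and cosemisimple Hopf algebra over $\k$.
\end{Corollary}

\begin{proof}
By \cite[Theorem 1.1]{ClmEtnOst}, such a category admits a symmetric tensor
functor to $\Ver$. Apply Theorem \ref{ver} to the image of the Hopf algebra.
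\end{proof}

\begin{thebibliography}{BspKrlLybTrv}

\bibitem[Alp]{Alp} J. L. Alperin, {\em The main problem of block theory},
Proceedings of the Conference on Finite Groups (Park City, 1975), Academic
Press, (1976) 341--356.

\bibitem[Bro]{Bro} M. Brou\'e, {\em On Scott modules and $p$-permutation
modules: an approach through the Brauer morphism}, Proc. Amer. Math. Soc., 93,
(1985) 401--408.

\bibitem[BspKrlLybTrv]{BspKrlLybTrv} Y. Bespalov, T. Kerler, V. Lyubashenko and
V. Turaev, {\em Integrals for braided Hopf algebras}, J. Pure Appl. Algebra,
148, (2000) 113--164.

\bibitem[ClmEtnOst]{ClmEtnOst} K. Coulembier, P. Etingof and V. Ostrik, {\em On
Frobenius exact symmetric tensor categories}, Ann. of Math., 197, (2023)
1235--1279.

\bibitem[DttKdySnd]{DttKdySnd} S. Datt, V. Kodiyalam and V. S. Sunder, {\em
Complete invariants for complex semisimple Hopf algebras}, Math. Res. Lett.,
10, (2003) 571--586.

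\bibitem[Etn]{Etn} P. Etingof, {\em On faithfulness of the lifting for Hopf
algebras and fusion categories}, Algebra Number Theory, 12, (2018) 551--569.

\bibitem[EtnGlk]{EtnGlk} P. Etingof and S. Gelaki, {\em On finite-dimensional
semisimple and cosemisimple Hopf algebras in positive characteristic},
Internat. Math. Res. Notices, (1998) no. 16, 851--864.

\bibitem[EtnOst]{EtnOst} P. Etingof and V. Ostrik, {\em On semisimplification
of tensor categories}, e-print arXiv:1801.04409.

\bibitem[Evn]{Evn} L. Evens, {\em The cohomology of groups}, Oxford University
Press, 1991.

\bibitem[FbnJrr]{FbnJrr} J. Faben and M. Jerrum, {\em The complexity of parity
graph homomorphism: an initial investigation}, Theory Comput., 11, (2015)
35--57.

\bibitem[Glb]{Glb} G. Glauberman, {\em Correspondences of characters for
relatively prime operator groups}, Canad. J. Math., 20, (1968) 1465--1488.

\bibitem[KdySnd]{KdySnd} V. Kodiyalam and V. S. Sunder, {\em Planar algebras
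and Kuperberg's 3-manifold invariant}, e-print arXiv:math/0509302.

\bibitem[Knn]{Knn} A. S. Kannan, {\em New constructions of exceptional simple
Lie superalgebras with integer Cartan matrix in characteristics 3 and 5 via
tensor categories}, Transform. Groups, published online 2022.

\bibitem[Kpr]{Kpr} G. Kuperberg, {\em Involutory Hopf algebras and 3-manifold
invariants}, Internat. J. Math., 2, (1991) 41--66.

\bibitem[Lrs]{Lrs} R. G. Larson, {\em Characters of Hopf algebras}, J. Algebra,
17, (1971) 352--368.

\bibitem[LrsRdf]{LrsRdf} R. G. Larson and D. E. Radford, {\em Semisimple
cosemisimple Hopf algebras}, Amer. J. Math., 110, (1988) 187--195.

\bibitem[Ost]{Ost} V. Ostrik, {\em On symmetric fusion categories in positive
characteristic}, Selecta Math., 26, (2020); e-print arXiv:1503.01492.

\bibitem[Rdf]{Rdf} D. E. Radford, {\em The group of automorphisms of a
semisimple Hopf algebra over a field of characteristic 0 is finite}, Amer. J.
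Math., 112, (1990) 331--357.

\bibitem[Stf]{Stf} D. \c{S}tefan, {\em The set of types of $n$-dimensional
semisimple and cosemisimple Hopf algebras is finite}, J. Algebra, 193, (1997)
571--580.

\bibitem[Zhu]{Zhu} Y. Zhu, {\em Hopf algebras of prime dimension}, Internat.
Math. Res. Notices, (1994) no. 1, 53--59.

\end{thebibliography}
\end{document}
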